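\documentclass[11pt]{article}
\usepackage[total={6.5in,8.75in}, top=1.2in, left=0.9in, includefoot]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Witness Complexes Compute the Conley Index from Data on an Attractor}
\author{Claude}
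\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conley index of an invariant set is defined by the dynamics on a full neighborhood of that set, but a time series from a dissipative system samples only an attractor. We show that such data suffice to compute the index exactly. To the witness map of Alexander, Bradley, Meiss and Sanderson we attach a module over the Laurent polynomials. Under explicit inequalities, the image of this module at a fine scale in the module at a coarser scale is the integral homological Conley index. The witness map need not be acyclic or an outer approximation, the data may be noisy, and the attractor need not have positive reach or feature size. The result applies to every isolated invariant set in every attractor of a continuous map of $\bR^n$. It returns the index in the original state space even when the attractor is seen only through an injective delay map. For Lipschitz maps sampled on a full neighborhood, the required density is optimal up to an absolute constant.
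\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about what a finite record of observations can say about the Conley index of the system that produced it. The record is a time series $z_0,\ldots,z_{T-1}$, generated up to bounded noise by an unknown continuous map $f:\bR^n\to\bR^n$. Once a transient has died away, such a series typically stays near an attractor $\Lambda$, which is often a fractal of measure zero. The index of an isolated invariant set $S\subset\Lambda$ (see App.~\ref{app:Conley}) can detect periodic orbits and chaos \cite{Con78,KMM04}. It is defined, however, by the action of $f$ on a neighborhood of $S$ in $\bR^n$, most of which is never visited. We will compute it nonetheless.

Our starting point is the \emph{witness map} of Alexander, Bradley, Meiss and Sanderson \cite{ABMS15}, a simplicial alternative to the cubical multivalued maps of \cite{MMRS99}. The data are treated as witnesses to a small set of landmarks \cite{dSC04}, and their temporal order defines a multivalued map on the resulting complex. The main result of \cite{ABMS15} is that this map is an outer approximation of a Lipschitz map $f$ if an exact orbit is dense enough in a union of balls about the landmarks. It then yields the Conley index, provided that the witness complex equals an $\alpha$-complex and the map happens to be acyclic. Each of these requirements is an obstacle. Acyclicity is not guaranteed, an orbit on a thin attractor does not fill balls, and, as we note in \S\ref{sec:witness}, the stated conditions for equality of the two complexes cannot hold simultaneously. Noise, scalar observations and persistence are left there as open problems.

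Later work has relaxed these requirements in different ways. Harker et al.\ \cite{HKMP16} use the two projections from the graph of a multivalued map between given pairs. They replace acyclicity by two algebraic hypotheses, homological completeness and consistency. Batko et al.\ \cite{BMMP20} compute an index from sparse data when their multivalued map has contractible values. Their conclusions hold for all maps near its graph, and it is a separate question whether $f$ is among them. The index can also be obtained from a uniform approximation of $f$ on a full-dimensional domain \cite{GGM25} or, for gradient flows, from samples of an index pair of positive reach \cite{YN22}. For systems seen through a low-dimensional encoding, Bailon et al.\ \cite{BGG26} lift attracting blocks to the original state space, but leave the lifting of the index open.

The results closest in spirit to ours are the inference theorems for self-maps of Edelsbrunner, Jab{\l}o\'nski and Mrozek \cite{EJM15} and of Bauer et al.\ \cite{BEJM20}; see also \cite{FMN14,Tak21}. They recover the dimensions of the eigenspaces of $f_*$, over a field, on the homology of the whole sampled space. They assume that this space has the same homology as its small neighborhoods, which cannot be expected of a strange attractor. To our knowledge, no earlier theorem guarantees the exact Conley index from data on an arbitrary attractor.

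The idea of this paper is to let the dynamics supply the regularity that the geometry lacks. In \S\ref{sec:pairs} we recall how pseudo-orbits define a nested family of index pairs. Their homology may change infinitely often as the scale shrinks, but every inclusion between them becomes an isomorphism once the index map is inverted. These pairs shrink toward the unstable set of $S$, and that set lies in $\Lambda$. That the index is governed by the unstable set is an insight of Robbin and Salamon \cite{RS88}. Our task is to extract it from finitely many noisy points.

In \S\ref{sec:module} we turn the graph of the witness map into a complex with two simplicial projections $p$ and $q$, and define the \emph{witness module} as the cokernel of $\lambda p_*-q_*$ over $\bZ[\lambda^{\pm1}]$. The projections follow \cite{HKMP16}. Kernels of similar pencils, for a fixed scalar $\lambda$, are the eigenspaces of \cite{EJM15}, and the associated linear relations are studied in \cite{FLPW25}. The description of the integral index as a $\bZ[\lambda^{\pm1}]$-module is taken from \cite{MW23}. Our main result, Thm.~\ref{thm:main}, identifies the index with the image of one witness module in another. Taking an image between two scales is a standard device of homology inference \cite{Rob99,CEH07,CL07,CO08}. Here it works with no hypothesis on feature size.

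In \S\ref{sec:sampling} we derive sampling conditions. For Lipschitz maps they are explicit and do not involve the dimension (Cors.~\ref{cor:dense} and \ref{cor:attracting}). Theorem~\ref{thm:observed} covers every attractor of a continuous map, seen through any continuous injective observation. This includes the delay reconstructions whose witness complexes were explored numerically in \cite{GBM16}. Finally, two examples in \S\ref{sec:examples} show that no method can do without hypotheses of the kind that we impose.

\section{Pseudo-Orbits and Index Pairs}\label{sec:pairs}

This section concerns the true map and makes no use of data. Its arguments are variants of standard ones \cite{Con78,Mro90,Szy95,FR00}. We give them in full because we need to know that particular inclusions of noncompact pairs induce isomorphisms.

Throughout, $|\cdot|$ is the Euclidean norm and $f:\bR^n\to\bR^n$ satisfies
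\[
  |f(x)-f(y)|\le\omega(|x-y|),
\]
where $\omega$ is continuous and nondecreasing and $\omega(0)=0$. This is no restriction on a continuous map: only a bounded region will matter, so we may precompose $f$ with the projection onto a large ball. We use singular homology with integer coefficients. We write $R=\bZ[\lambda^{\pm1}]$, and $H[\lambda^{\pm1}]=H\otimes R$ for a graded abelian group $H$. Inclusions and intersections of pairs are taken componentwise.

\subsection{Windows and Margins}

It is convenient to describe a neighborhood by a function, so that it can be thickened or thinned.

\begin{definition}[Window]
A \emph{window} is a $1$-Lipschitz function $b:\bR^n\to\bR$ whose sublevel sets $N_s=\{b\le s\}$ are compact. Put $N=N_0$, and let $S=\inv(N)$ be the set of points on bi-infinite orbits in $N$. The window is \emph{isolating} if $b<0$ on $S$.
\end{definition}

\noindent
Any nonempty isolating neighborhood gives an isolating window, namely the signed distance to its boundary. We denote by $N^+$ the set of points of $N$ whose forward orbit stays in $N$. The \emph{local unstable set} $N^-$ consists of the points of $N$ that have an infinite backward orbit in $N$.

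An \emph{$s$-chain} is a sequence with $|f(y_j)-y_{j+1}|\le s$ for all $j$.

\begin{definition}[Margin]
A number $\gamma>0$ is a \emph{margin} for $b$ if every bi-infinite $\gamma$-chain in $N_\gamma$ lies in $\{b<-\gamma\}$.
\end{definition}

We will repeatedly use the following \emph{limit argument}. Given $s_i$-chains in $N_{s_i}$ with $s_i\to0$, whose index sets exhaust an interval of integers, a diagonal subsequence converges termwise to an orbit in $N$. It shows, for instance, that every isolating window has a margin, since otherwise we would obtain a bi-infinite orbit in $N$ through a point where $b=0$. Conversely, a window with a margin is clearly isolating.

\subsection{Regular Pairs}

Fix an isolating window.

\begin{definition}[Regular Pair]
A pair $P=(A,B)$ of sets $B\subset A\subset\bR^n$ is \emph{regular} if
\begin{enumerate}
\item[(R1)] $f(A\cap N)\subset A$ and $f(B\cap N)\subset B$;
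\item[(R2)] $A\cap\{b\ge-\theta\}\subset B$ for some $\theta>0$;
\item[(R3)] $A$ is a neighborhood of $N^-$, and $\cl(B)\cap N^+=\emptyset$.
\end{enumerate}
\end{definition}

By (R2), the closure of $A\setminus N$ in $A$ lies in $A\cap\{b>-\theta\}$, which is open in $A$ and contained in $B$. Hence the inclusion $i:P\cap N\to P$ is an excision. By (R1), $f$ maps $P\cap N$ to $P$. We can therefore define
\[
  I=f_*\,i_*^{-1}:H_*(P)\to H_*(P),\qquad
  \Mod(P)=H_*(P)[\lambda^{\pm1}]\big/\im(\lambda-I).
\]
These definitions use only (R1) and (R2). An inclusion of two such pairs commutes with their maps $I$, and so induces a homomorphism of $R$-modules.

\begin{lemma}\label{lem:nested}
If $P\subset P'$ are regular pairs, then $\Mod(P)\to\Mod(P')$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $P=(A,B)$ and $P'=(A^0,B^0)$, and take a $\theta$ that serves for both. Define $P^k=(A^k,B^k)$ by
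\[
  A^{k+1}=A\cup f(A^k\cap N),\qquad
  B^{k+1}=B\cup f(B^k\cap N)\cup\big(A^{k+1}\cap\{b\ge-\theta\}\big).
\]
We have $P^1\subset P^0$ and the recursion is monotone, so these pairs decrease. It follows that each satisfies (R1) and (R2), and so has an endomorphism $I_k$. Since $f$ maps $P^k\cap N$ into $P^{k+1}$, it gives a map $J=f_*i_*^{-1}:H_*(P^k)\to H_*(P^{k+1})$. If $j:H_*(P^{k+1})\to H_*(P^k)$ is induced by inclusion, then $jJ=I_k$ and $Jj=I_{k+1}$. Thus $j$ and $J$ induce maps between $\Mod(P^{k+1})$ and $\Mod(P^k)$ whose two composites are multiplication by the unit $\lambda$. Both maps are therefore isomorphisms.

It remains to see that $P^k=P$ for some $k$. By (R3) and the limit argument, there is an $m$ such that every orbit segment $x_0,\ldots,x_m$ in $N$ has $x_m\in A$ and $x_0\notin B^0$. For $k\ge m+1$, a point of $A^k\setminus A$ would equal $f(x_m)$ for such a segment, and would then lie in $A$ by (R1). So $A^k=A$ for these $k$, and (R2) gives $B^{k+1}=B\cup f(B^k\cap N)$. Tracing a point of $B^{2m+2}\setminus B$ backward $m+1$ times would now produce a segment $x_0,\ldots,x_m$ in $N$ with $x_0\in B^{m+1}\subset B^0$. This is impossible, so $P^{2m+2}=P$.
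\end{proof}

The intersection of two regular pairs is regular, so all regular pairs have isomorphic modules. In App.~\ref{app:Conley} we check that this common module is the usual integral homological Conley index, which we denote by $\Con(S,f)$.

\subsection{Pairs Generated by Chains}

\begin{definition}[Chain Pair]
Let $s\ge0$. An \emph{$s$-history} of a point $y$ is an $s$-chain $(y_j)_{j\le0}$ with $y_0=y$ and $b(y_j)\le s$ for all $j<0$. It is \emph{marked} if $b(y_j)\ge-s$ for some $j\le0$. The \emph{chain pair} $P_s=(A_s,B_s)$ consists of the points that have an $s$-history and the points that have a marked one. We put $D_s=P_s\cap N_s$.
\end{definition}

\noindent
These pairs grow with $s$. Truncating a history, extending it, or moving its last term gives the following facts.
\begin{enumerate}
\item[(C1)] Each term $y_j$, $j<0$, of an $s$-history lies in $A_s\cap N_s$.
\item[(C2)] If $y\in A_s\cap N_s$ and $|y'-f(y)|\le s$, then $y'\in A_s$. The same holds for $B_s$.
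\item[(C3)] If $y\in A_s$ and $|y'-y|\le r$, then $y'\in A_{s+r}$. The same holds for $B_s$.
\end{enumerate}
The definition and the limit argument give one more.
\begin{enumerate}
\item[(C4)] $A_0\cap N_0=N^-$, and each neighborhood of $N^-$ contains $A_s\cap N_s$ for all small $s$.
\end{enumerate}

\begin{lemma}\label{lem:chain}
If $\gamma$ is a margin and $0<s<\gamma$, then $P_s$ is regular. The inclusion $i:D_s\to P_s$ induces an isomorphism in homology, and $f:D_s\to P_s$ satisfies $f_*=Ii_*$.
\end{lemma}

\begin{proof}
Property (R1) follows from (C2), and (R2) holds with $\theta=s$. Since $N^-\subset A_0$, (C3) shows that $A_s$ is a neighborhood of $N^-$. It also shows that $\cl(B_s)\subset B_\gamma$. If a point of $B_\gamma$ were in $N^+$, its marked history followed by its forward orbit would contradict the definition of a margin. This proves (R3). The inclusions of $P_s\cap N$ into $D_s$ and into $P_s$ are both excisions by (R2), and the remaining claims follow.
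\end{proof}

\section{The Witness Module}\label{sec:module}

We now build a counterpart of $\Mod(P_s)$ from data. The data are a finite nonempty set of \emph{transitions} $(z,z^+)$ that satisfy
\begin{equation}\label{eq:noise}
  |f(z)-z^+|\le\eta .
\end{equation}
A time series gives the transitions $(z_t,z_{t+1})$, and several series may be pooled. The bound $\eta$ covers both dynamical and measurement noise: an exact orbit measured with error at most $\nu$ has $\eta=\omega(\nu)+\nu$. Let $\Gamma$ be the set of all points that occur in transitions, and $\Gamma^\circ$ the set of their initial points. The landmarks are any finite nonempty set $L\subset\bR^n$, and
\[
  M=\max_{z\in\Gamma}d(z,L).
\]

\subsection{Witness Complex and Map}\label{sec:witness}

We use the fuzzy witness relation and the clique complex of \cite{ABMS15}. A point $z\in\Gamma$ is an \emph{$r$-witness} of $l\in L$ if $|z-l|\le d(z,L)+r$. The vertices of $\cW_r$ are the landmarks that have an $r$-witness, and a set of vertices is a simplex if any two of them share an $r$-witness. For $r\ge M$,
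\begin{equation}\label{eq:witness}
  |z-l|\le r\quad\Longrightarrow\quad z\text{ is an $r$-witness of }l\quad\Longrightarrow\quad|z-l|\le2r,
\end{equation}
so the simplices of $\cW_r$ have diameter at most $4r$.

In \cite{ABMS15}, $\cW_\eps$ is identified with the nerve of a grid on the union $Y$ of the $\alpha$-balls about the landmarks. Theorem~5 there (in the arXiv numbering) requires $\Gamma$ to be $\eps/2$-dense in $Y$, and Theorem~6 requires $M+\eps\le\alpha$. As stated, these conditions exclude each other. To see this, fix a unit vector $v$ and let $l\in L$ maximize $l\cdot v$. Every $z\in\Gamma$ has $z\cdot v\le l\cdot v+M$, so the point $l+\alpha v\in Y$ is at distance at least $\alpha-M\ge\eps$ from $\Gamma$. We will make no use of $\alpha$-complexes.

\begin{definition}[Witness Map]
A \emph{scale} is a pair $e=(a,\eps)$ of positive numbers with $M\le a\le\eps$. At scale $e$ there is an \emph{arrow} $l\to l'$, with tail $l$ and head $l'$, if for some transition $(z,z^+)$ the point $z$ is an $a$-witness of $l$ and $z^+$ is an $\eps$-witness of $l'$.
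\end{definition}

\noindent
When $a=\eps$, the arrows are exactly the transitions of the witness map of \cite{ABMS15}. Allowing $a<\eps$ will give the optimal dependence on the Lipschitz constant.

\subsection{The Graph Complex}\label{sec:graph}

Fix a window $b$ and a scale $e$. A \emph{history} of a landmark $l$ is a path of arrows $\cdots\to l_{-1}\to l_0=l$ with $b(l_j)\le\eps$ for all $j<0$. It is \emph{marked} if $b(l_j)\ge-\eps$ for some $j\le0$. Let $\cA_e$ be the set of landmarks that have a history, and $\cB_e$ the set of those that have a marked one. Let $\cK_e=(\cK^1_e,\cK^0_e)$ be the pair of full subcomplexes of $\cW_\eps$ on $\cA_e$ and $\cB_e$.

\begin{definition}[Graph Complex]
The vertices of $\cG^1_e$ are the arrows with tail in $\cA_e\cap N_\eps$. A set of them is a simplex if its tails form a simplex of $\cW_a$ and its heads form a simplex of $\cW_\eps$. The full subcomplex on the arrows with tail in $\cB_e\cap N_\eps$ is $\cG^0_e$, and $\cG_e=(\cG^1_e,\cG^0_e)$.
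\end{definition}

\noindent
An arrow with tail in $N_\eps$ extends any history of its tail. Sending each arrow to its tail, or to its head, therefore defines simplicial maps of pairs $p,q:\cG_e\to\cK_e$. In general $p_*$ is neither injective nor surjective, so there is no induced map $q_*p_*^{-1}$. We impose the relation $q_*=\lambda p_*$ instead.

\begin{definition}[Witness Module]
The \emph{witness module} at scale $e$ is the graded $R$-module
\[
  \cM(e)=\coker\Big(\lambda p_*-q_*:\ H_*(\cG_e)[\lambda^{\pm1}]\to H_*(\cK_e)[\lambda^{\pm1}]\Big).
\]
\end{definition}

\noindent
This module depends only on the transitions, the landmarks, the window and the scale. Write $e\le e'=(a',\eps')$ if $a\le a'$ and $\eps\le\eps'$. In that case $\cK_e\subset\cK_{e'}$ and $\cG_e\subset\cG_{e'}$, and the inclusions induce a homomorphism $\cM(e)\to\cM(e')$.

\subsection{Comparison of $\cM(e)$ and $\Mod(P_s)$}

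We construct homomorphisms in both directions, identifying each complex with its realization in barycentric coordinates. The first direction requires no density of the data. Define the \emph{blur} of a scale by
\begin{equation}\label{eq:blur}
  \beta(e)=\omega(4a)+\eta+6\eps,
\end{equation}
and let $\Phi:\cW_\eps\to\bR^n$ be the map that is affine on simplices and sends each landmark to its position.

\begin{lemma}\label{lem:Phi}
Let $\gamma$ be a margin and $s=\beta(e)<\gamma$. Then $\Phi$ maps $\cK_e$ to $P_s$ and induces a homomorphism $\cM(e)\to\Mod(P_s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:noise} and \eqref{eq:witness}, every arrow $l\to l'$ satisfies
\begin{equation}\label{eq:arrow}
  |f(l)-l'|\le\omega(2a)+\eta+2\eps\le s-4\eps .
\end{equation}
Since also $\eps\le s-4\eps$, we get $(\cA_e,\cB_e)\subset P_{s-4\eps}$. Simplices of $\cW_\eps$ have diameter at most $4\eps$, so (C3) shows that $\Phi$ maps $\cK_e$ to $P_s$.

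Let $u$ be a point of a simplex of $\cG^1_e$, and let $l\to l'$ be a vertex of that simplex. Then $|\Phi p(u)-l|\le4a$, so $b(\Phi p(u))\le5\eps\le s$. Hence $\Phi p$ maps $\cG_e$ to $D_s$. Moreover,
\[
  |f(\Phi p(u))-f(l)|\le\omega(4a)\le s,\qquad
  |\Phi q(u)-f(l)|\le4\eps+|l'-f(l)|\le s .
\]
The segment from $f(\Phi p(u))$ to $\Phi q(u)$ thus lies in the ball of radius $s$ about $f(l)$. By (C2) this ball lies in $A_s$, and it lies in $B_s$ if the simplex belongs to $\cG^0_e$. So $f\Phi p$ and $\Phi q$ are homotopic as maps $\cG_e\to P_s$. Lemma~\ref{lem:chain} now gives $\Phi_*q_*=I\Phi_*p_*$, that is,
\[
  \Phi_*(\lambda p_*-q_*)=(\lambda-I)\Phi_*p_* .
\]
Therefore $\Phi_*$ passes to the cokernels.
\end{proof}

For the other direction the data must come close to the chain pair. We measure this by the \emph{coverage radius}
\[
  \Delta(s)=\sup\{d(y,\Gamma^\circ):y\in A_s\cap N_s\},\qquad\sup\emptyset=0 .
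\]
It is nondecreasing in $s$. By (C4), $\Delta(0)$ is the radius within which the data cover $N^-$, and $\Delta(s)\to\Delta(0)$ as $s\to0$.

\begin{definition}[Resolution]
The scale $e=(a,\eps)$ \emph{resolves} $s\ge0$ if
\begin{equation}\label{eq:resolve}
  \Delta(s)+M<\tfrac12a\qquad\text{and}\qquad s+\omega(\Delta(s))+\eta+M<\tfrac12\eps .
\end{equation}
\end{definition}

\noindent
Write $L(y,r)=\{l\in L:|l-y|\le r\}$.

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $b$ be any window, and suppose that $e$ resolves $s$.
\begin{enumerate}
\item[a)] If $y\in A_s\cap N_s$, then $d(y,L)<a/2$, and $L(y,a/2)$ is a simplex of $\cW_a$ with vertices in $N_\eps$.
\item[b)] If in addition $|y'-f(y)|\le s$, then $d(y',L)<\eps/2$ and $L(y',\eps/2)$ is a simplex of $\cW_\eps$. There is an arrow from each element of $L(y,a/2)$ to each element of $L(y',\eps/2)$.
\item[c)] If $y\in A_s$, then $d(y,L)<\eps/2$ and $L(y,\eps/2)$ is a simplex of $\cK^1_e$. If $y\in B_s$, it is a simplex of $\cK^0_e$.
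\end{enumerate}
\end{lemma}

\begin{proof}
For a) and b), choose a transition with $|z-y|\le\Delta(s)$. Then $|z^+-y'|\le\eta+\omega(\Delta(s))+s$, so \eqref{eq:resolve} gives
\[
  |z-y|<\tfrac12a-M,\qquad|z^+-y'|<\tfrac12\eps-M .
\]
The bounds on $d(y,L)$ and $d(y',L)$ follow. By \eqref{eq:witness}, $z$ is an $a$-witness of all of $L(y,a/2)$, and $z^+$ is an $\eps$-witness of all of $L(y',\eps/2)$. This gives the simplices and the arrows. On $L(y,a/2)$ we have $b\le s+a/2<\eps$.

For c), take an $s$-history $(y_j)$ of $y$. By (C1), parts a) and b) apply to each of its steps. In particular, $d(y,L)<\eps/2$ and $L(y,\eps/2)$ is a simplex of $\cW_\eps$. Choose $l_j\in L(y_j,a/2)$ for $j<0$, and let $l_0$ be any element of $L(y,\eps/2)$. Since $a\le\eps$, the sequence $(l_j)$ is a history of $l_0$. If $b(y_j)\ge-s$, then $b(l_j)\ge-s-\eps/2>-\eps$, so this history is marked whenever $(y_j)$ is.
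\end{proof}

For $r>d(y,L)$ define the weights
\[
  w^r_l(y)=\frac{\max(0,\,r-|y-l|)}{\sum_{l'\in L}\max(0,\,r-|y-l'|)} .
\]
They are continuous in $y$, sum to one, and vanish for $l\notin L(y,r)$. Let $\Psi(y)$ be the point with barycentric coordinates $w^{\eps/2}_l(y)$.

\begin{lemma}\label{lem:Psi}
Let $\gamma$ be a margin, $0<s<\gamma$, and suppose that $e$ resolves $s$. Then $\Psi$ maps $P_s$ to $\cK_e$ and induces a homomorphism $\Mod(P_s)\to\cM(e)$.
\end{lemma}

\begin{proof}
The first claim is Lem.~\ref{lem:shadow}c). For $y\in A_s\cap N_s$ put
\[
  \Xi(y)=\sum_{l,l'}w^{a/2}_l(y)\;w^{\eps/2}_{l'}(f(y))\;[\,l\to l'\,].
\]
By Lem.~\ref{lem:shadow}, the set $L(y,a/2)\times L(f(y),\eps/2)$ consists of arrows and is a simplex of $\cG^1_e$. It is a simplex of $\cG^0_e$ when $y\in B_s$. Thus $\Xi$ is a continuous map $D_s\to\cG_e$.

Summing over $l$ gives $q\Xi=\Psi f$. Summing over $l'$ shows that $p\Xi(y)$ lies in the simplex $L(y,\eps/2)$, as does $\Psi(y)$. Hence $p\Xi$ and $\Psi i$ are linearly homotopic as maps $D_s\to\cK_e$. By Lem.~\ref{lem:chain},
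\[
  \Psi_*(\lambda-I)\,i_*=\lambda\Psi_*i_*-\Psi_*f_*=(\lambda p_*-q_*)\,\Xi_* .
\]
Since $i_*$ is onto, $\Psi_*$ passes to the cokernels.
\end{proof}

\subsection{Recovering the Index}

We can now alternate between chain pairs and witness complexes.

\begin{theorem}\label{thm:main}
Let $b$ be a window for $f$ with margin $\gamma$, and let $S=\inv(N)$. Suppose that the data satisfy \eqref{eq:noise} and that $e\le e'$ are scales such that
\begin{enumerate}
\item[(i)] $e$ resolves $0$;
\item[(ii)] $e'$ resolves $\beta(e)$;
\item[(iii)] $\beta(e')<\gamma$.
\end{enumerate}
Then, as graded $\bZ[\lambda^{\pm1}]$-modules,
\begin{equation}\label{eq:main}
  \im\big(\cM(e)\to\cM(e')\big)\;\cong\;\Con(S,f).
\end{equation}
\end{theorem}

\begin{proof}
The inequalities \eqref{eq:resolve} are strict and $\Delta(s)\to\Delta(0)$, so $e$ resolves some $s_0>0$. Put $s_1=\beta(e)$ and $s_2=\beta(e')$. By \eqref{eq:blur} and \eqref{eq:resolve},
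\begin{equation}\label{eq:order}
  s_0<\tfrac12\eps,\qquad6\eps\le s_1<\tfrac12\eps',\qquad6\eps'\le s_2<\gamma .
\end{equation}
Lemmas~\ref{lem:Phi} and \ref{lem:Psi} provide maps of pairs
\[
  P_{s_0}\xrightarrow{\ \Psi\ }\cK_e\xrightarrow{\ \Phi\ }P_{s_1}\xrightarrow{\ \Psi'\ }\cK_{e'}\xrightarrow{\ \Phi'\ }P_{s_2}
\]
and induced homomorphisms
\[
  \Mod(P_{s_0})\xrightarrow{\ \psi\ }\cM(e)\xrightarrow{\ \varphi\ }\Mod(P_{s_1})\xrightarrow{\ \psi'\ }\cM(e')\xrightarrow{\ \varphi'\ }\Mod(P_{s_2}).
\]
We claim that each composite of two consecutive maps of pairs is homotopic to the inclusion.

The point $\Phi\Psi(y)$ is a convex combination of landmarks within $\eps/2$ of $y$, and $s_0+\eps/2\le s_1$. By (C3), the straight-line homotopy from the inclusion to $\Phi\Psi$ is a homotopy of maps $P_{s_0}\to P_{s_1}$. The same argument applies to $\Phi'\Psi'$.

Next let $u$ lie in a simplex $\sigma$ of $\cK^1_e$. The vertices of $\sigma$ are within $4\eps$ of $\Phi(u)$, and $4\eps<\eps'/2$ by \eqref{eq:order}. So both $u$ and $\Psi'\Phi(u)$ lie in the simplex $L(\Phi(u),\eps'/2)$. By Lem.~\ref{lem:shadow}c), this simplex belongs to $\cK^1_{e'}$. If $\sigma\in\cK^0_e$, then $\Phi(u)\in B_{s_1}$ and it belongs to $\cK^0_{e'}$. The linear homotopy therefore joins the inclusion $\cK_e\to\cK_{e'}$ to $\Psi'\Phi$, and the claim is proved.

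By the claim and Lems.~\ref{lem:nested} and \ref{lem:chain}, $\varphi\psi$ and $\varphi'\psi'$ are isomorphisms. Hence $\varphi$ is surjective and $\psi'$ is injective. The claim also shows that $\psi'\varphi$ is the map $\cM(e)\to\cM(e')$ induced by inclusion. Its image is therefore isomorphic to $\Mod(P_{s_1})\cong\Con(S,f)$.
\end{proof}

In words, (i) asks the data to cover the local unstable set at the fine scale. Condition (ii) asks that fine pseudo-orbits with a past in the window stay close to the data, as measured at the coarse scale. Condition (iii) asks that the coarse scale not destroy isolation. The margin that appears in (iii) can be certified by a graph search.

\begin{lemma}[Isolation Test]\label{lem:test}
Say that a window \emph{passes} at scale $e$ if no bi-infinite path of arrows in $N_\eps$ has a vertex with $b\ge-\eps$. If it passes at a scale that resolves $\gamma>0$, then $\gamma$ is a margin. Conversely, it passes at scale $e$ whenever $\beta(e)$ is a margin.
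\end{lemma}

\begin{proof}
All terms of a bi-infinite $\gamma$-chain $(y_j)$ in $N_\gamma$ lie in $A_\gamma\cap N_\gamma$. By Lem.~\ref{lem:shadow}, any choice of $l_j\in L(y_j,a/2)$ is a path in $N_\eps$. If the window passes, then $b(y_j)<-\eps+a/2<-\gamma$. Conversely, by \eqref{eq:arrow} a path in $N_\eps$ is a $\beta(e)$-chain in $N_{\beta(e)}$, and $\beta(e)\ge\eps$.
\end{proof}

\section{Sampling Conditions}\label{sec:sampling}

In this section we show that the hypotheses of Thm.~\ref{thm:main} can be met. We begin with explicit conditions for Lipschitz maps and then remove all regularity assumptions. The data are called \emph{$\delta$-dense} in a set if every point of that set is within $\delta$ of $\Gamma^\circ$.

\subsection{Lipschitz Maps}

In this subsection $\omega(r)=cr$ with $c\ge1$, the window has margin $\gamma$, and $\delta>0$ satisfies $M\le\delta$. For example, $L$ may be a maximal $\delta$-separated subset of $\Gamma$. Put
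\[
  \mu=c\delta+\eta .
\]
We have not tried to optimize the constants below. The first case is that of data on a full-dimensional set, as in \cite{ABMS15}.

\begin{corollary}\label{cor:dense}
If the data are $\delta$-dense in $N_\gamma$ and $650\mu<\gamma$, then \eqref{eq:main} holds with $e=(5\delta,5\mu)$ and $e'=(5\delta,105\mu)$.
\end{corollary}

\begin{proof}
For $s\le\gamma$ we have $\Delta(s)\le\delta$, so the left sides in \eqref{eq:resolve} are at most $2\delta$ and $s+2\mu$. Thus $e$ resolves $0$. Next, $\beta(e)=20c\delta+\eta+30\mu\le50\mu$, and $52\mu<\frac12\cdot105\mu$, so $e'$ resolves $\beta(e)$. Finally, $\beta(e')\le650\mu$.
\end{proof}

Given $c$ and $\eta$, every hypothesis here can be checked from the data. Indeed, the scale $(5\delta,2\gamma+5\mu)$ resolves $\gamma$ and has blur at most $13\gamma$. A positive number smaller than a margin is again a margin, so Lem.~\ref{lem:test} certifies $\gamma$ whenever $13\gamma$ is a margin. No acyclicity test remains that could fail.

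In the second case the data need to cover only an attracting set.

\begin{corollary}\label{cor:attracting}
Let $\Lambda$ be a nonempty compact set such that, for some $k\ge1$,
\begin{equation}\label{eq:halving}
  d(f^k(x),\Lambda)\le\tfrac12d(x,\Lambda)\qquad\text{for all }x\in N_\gamma,
\end{equation}
and put $\kappa=2(1+c+\cdots+c^{k-1})$. If the data are $\delta$-dense in $\Lambda$ and $1400\,c\kappa\mu\le\gamma$, then \eqref{eq:main} holds with $e=(5\delta,5\mu)$ and $e'=(105\kappa\mu,160c\kappa\mu)$.
\end{corollary}

\begin{proof}
Let $0\le s\le\gamma$, and let $\chi$ be the supremum of $d(\cdot,\Lambda)$ on the bounded set $A_s\cap N_s$. A point $y$ of this set has an $s$-history, for which $y_{-k}\in A_s\cap N_s$ and $|f^k(y_{-k})-y|\le\kappa s/2$. By \eqref{eq:halving}, $\chi\le\chi/2+\kappa s/2$. Hence $\Delta(s)\le\delta+\kappa s$.

As before, $e$ resolves $0$ and $\beta(e)\le50\mu$. At $s=\beta(e)$, using $\kappa\ge2$, the left sides in \eqref{eq:resolve} are at most
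\[
  2\mu+50\kappa\mu\le51\kappa\mu\qquad\text{and}\qquad52\mu+50c\kappa\mu\le76c\kappa\mu .
\]
So $e'$ resolves $\beta(e)$. Finally, $\beta(e')=1380c\kappa\mu+\eta<\gamma$.
\end{proof}

Nothing is assumed here about the geometry of $\Lambda$. Condition \eqref{eq:halving} holds, for example, when $N_\gamma$ lies in a small neighborhood of a uniformly hyperbolic attractor.

\subsection{General Attractors and Scalar Data}

By an \emph{attractor} we mean a nonempty compact set $\Lambda$ that has a compact neighborhood $U$ with $f(U)\subset U$ and $\Lambda=\bigcap_{k\ge0}f^k(U)$. No rate of attraction is assumed. Suppose that we see $\Lambda$ only through a continuous injective map $h:\Lambda\to\bR^m$. Transitions, landmarks and the window now all live in $\bR^m$, and the witness modules are formed there. The map $h$ is unknown, and so is the dimension $n$.

\begin{definition}[Accurate Data]
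Transitions and landmarks in $\bR^m$ are \emph{$\zeta$-accurate} if $M\le\zeta$ and the set of transitions is within Hausdorff distance $\zeta$ of $\{(h(x),h(f(x))):x\in\Lambda\}\subset\bR^{2m}$.
\end{definition}

\begin{theorem}\label{thm:observed}
Let $\Lambda$ be an attractor of a continuous map $f:\bR^n\to\bR^n$, let $h:\Lambda\to\bR^m$ be continuous and injective, and let $b$ be a window on $\bR^m$. Suppose that $b\circ h<0$ on
\[
  S=\inv\{x\in\Lambda:b(h(x))\le0\}.
\]
Then $S$ is an isolated invariant set of $f$ in $\bR^n$. Moreover, for every sufficiently small $\eps'>0$ there is an $\eps_0\in(0,\eps')$ with the following property. For each $\eps\in(0,\eps_0)$ there is a $\zeta>0$ such that all $\zeta$-accurate data give
\[
  \im\big(\cM(\eps,\eps)\to\cM(\eps',\eps')\big)\cong\Con(S,f).
\]
\end{theorem}

\noindent
Every nonempty isolated invariant set $S\subset\Lambda$ arises in this way: take $b=d(\cdot,h(S))-r$ with $r>0$ small. The index on the right is that of $S$ in $\bR^n$. The modules on the left are built from the witness map of \cite{ABMS15}, with its single fuzziness parameter.

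\begin{proof}
We first move the state space so that the observations become true coordinates, using a trick of Klee \cite{Kle55}. By Tietze's theorem, extend $h$ continuously to $\bR^n$, and extend $h^{-1}:h(\Lambda)\to\Lambda$ to a continuous map $v:\bR^m\to\bR^n$. On $\bR^n\times\bR^m$ define
\[
  F(x,w)=(f(x),0),\qquad\Theta(x,w)=\big(x-v(w+h(x)),\;w+h(x)\big).
\]
The map $\Theta$ is a composite of two shears, hence a homeomorphism, and $\Theta(x,0)=(0,h(x))$ for $x\in\Lambda$. Put $g=\Theta F\Theta^{-1}$, $\Lambda'=\{0\}\times h(\Lambda)$ and $S'=\{0\}\times h(S)$. Then
\begin{equation}\label{eq:conj}
  g(0,h(x))=(0,h(f(x)))\qquad\text{for }x\in\Lambda .
\end{equation}

Choose $r>0$ so that the closed $r$-neighborhood of $\Lambda'$ lies in $\Theta(U\times\bR^m)$, and define a window on $\bR^{n+m}$ by
\[
  \tilde b(x,w)=\max\big\{b(w),\;d((x,w),\Lambda')-r\big\}.
\]
For the rest of the proof, $N_s$, $A_s$ and $\Delta$ refer to $g$ and $\tilde b$. An infinite backward orbit of $F$ in $U\times\bR^m$ lies in $\Lambda\times\{0\}$. Therefore $N^-\subset\Lambda'$, and by \eqref{eq:conj}, $\inv(N)=S'$. Since $\tilde b<0$ on $S'$, the window is isolating and has a margin $\gamma$.

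By conjugacy, $S\times\{0\}$ is isolated for $F$, and so $S$ is isolated for $f$. Let $(Q_1,Q_0)$ be a cubical index pair for $S$ (App.~\ref{app:Conley}) and $E\subset\bR^m$ the closed unit ball. Then $(Q_1\times E,Q_0\times E)$ is an index pair for $S\times\{0\}$. The projection onto $(Q_1,Q_0)$ is a homotopy equivalence of pairs that commutes with the index maps. Since the index is invariant under conjugacy, $\Con(S',g)\cong\Con(S,f)$.

As in \S\ref{sec:pairs}, alter $g$ outside a ball containing $N_\gamma$ and the $1$-neighborhood of $\Lambda'$, so that it has a modulus of continuity $\omega$. Identify $\bR^m$ with $\{0\}\times\bR^m$. Let $\chi(s)$ be the supremum of $d(\cdot,\Lambda')$ on $A_s\cap N_s$. By (C4), $\chi(0)=0$ and $\chi(s)\to0$ as $s\to0$. By \eqref{eq:conj}, $\zeta$-accurate data with $\zeta\le1$ are data for $g$ with
\begin{equation}\label{eq:quality}
  \eta=\omega(\zeta)+\zeta,\qquad M\le\zeta,\qquad\Delta(s)\le\chi(s)+\zeta .
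\end{equation}

Now let $\eps'>0$ be so small that $4\eps'<r$ and $\omega(4\eps')+6\eps'<\gamma$. Choose $s_*>0$, and then $\eps_0>0$, such that
\[
  \chi(s_*)<\tfrac12\eps',\qquad s_*+\omega(\chi(s_*))<\tfrac12\eps',\qquad\omega(4\eps_0)+6\eps_0\le s_* .
\]
Fix $\eps\in(0,\eps_0)$, and put $e=(\eps,\eps)$ and $e'=(\eps',\eps')$. By \eqref{eq:quality}, if $\zeta\le\min(\eps,1)$ is small enough, then $e$ resolves $0$, $\beta(e)\le s_*$, $e'$ resolves $s_*$, and $\beta(e')<\gamma$. A scale that resolves $s_*$ resolves every smaller number, so Thm.~\ref{thm:main} applies to $g$ and $\tilde b$.

It remains to replace $\tilde b$ by $b$ in the witness modules. A landmark that has an $\eps'$-witness is within $2\eps'+\zeta\le3\eps'$ of $\Lambda'$. At such a landmark the second entry in the maximum defining $\tilde b$ is less than $-\eps'$. Comparisons with $\pm\eps$ and $\pm\eps'$ thus have the same outcome for $\tilde b$ as for $b$, and the two windows give the same complexes.
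\end{proof}

In particular, a single scalar series is enough. Let $\phi:\bR^n\to\bR$ be a continuous measurement function whose delay map $h=(\phi,\phi\circ f,\ldots,\phi\circ f^{m-1})$ is injective on $\Lambda$. The embedding theorems \cite{Tak81,SYC91} give conditions under which this is typical. Let $(x_t)$ be an orbit in $U$ whose limit set is $\Lambda$, and form delay vectors $z_t$ from measurements of $\phi(x_t)$ with error at most $\zeta/(2\sqrt{2m})$. Each transition $(z_t,z_{t+1})$ is then within $\zeta/2$ of $(h(x_t),h(f(x_t)))$. For $t_0$ large and then $T$ large, the set $\{x_t:t_0\le t<T\}$ is as close to $\Lambda$ as we wish. The corresponding transitions, with any landmarks for which $M\le\zeta$, are then $\zeta$-accurate. Thus, below a fixed positive noise level, every sufficiently long record gives the exact index.

\section{Examples}\label{sec:examples}

The results above amount to the following procedure.
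\begin{enumerate}
\item Form the transitions, in delay coordinates if necessary. Choose landmarks and a window.
\item At two scales $e\le e'$, find the arrows and the pairs $\cK$ and $\cG$ of \S\ref{sec:graph}.
\item Compute the maps induced in homology by $p$, by $q$, and by the inclusion $\cK_e\subset\cK_{e'}$.
\item Return the image of $\cM(e)$ in $\cM(e')$.
\end{enumerate}
We give one example to which this applies and two that limit what any procedure can do.

\subsection{The Solenoid}

Let $\Lambda\subset\bR^3$ be the Smale solenoid, the attractor of an embedding that winds a solid torus twice around itself. Its first \v{C}ech cohomology group is $\bZ[\frac12]$, which is not finitely generated. So $\Lambda$ has neither positive reach nor positive weak feature size. It is hyperbolic, however, and Cor.~\ref{cor:attracting} applies to the window $d(\cdot,\Lambda)-r$ for small $r$. The solid torus with empty exit set is an index pair. From any sufficiently dense and accurate sample of $\Lambda$, the procedure must therefore return $R/(\lambda-1)$ in degree zero and $R/(\lambda-2)\cong\bZ[\frac12]$ in degree one.

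\subsection{Aliasing}

The density in Cor.~\ref{cor:dense} is optimal up to an absolute constant. Identify $\bR^2$ with $\mathbb{C}$, take $b(x)=\big||x|-1\big|-\frac12$, and for $k\ge0$ put
\[
  f_k(x)=\min(1,4|x|)\,(x/|x|)^{k+1},\qquad f_k(0)=0 .
\]
Fix $k\ge1$. Both $f_0$ and $f_k$ are Lipschitz with constant $c=4(k+1)$. For $\gamma=\frac15$, both map the annulus $N_\gamma=\{0.3\le|x|\le1.7\}$ to the unit circle. Bi-infinite $\gamma$-chains in $N_\gamma$ therefore have $b\le-0.3$, so $\gamma$ is a margin for both maps.

The two maps agree on the rays through the $k$th roots of unity. Since $1.7\pi<6$, these rays contain a finite set that is $\delta$-dense in $N_\gamma$, with $\delta=6/k$. The exact transitions from this set are the same for $f_0$ and $f_k$, and $c\delta\le240\gamma$. Yet the index pair $(N,\emptyset)$ shows that their indices in degree one are $R/(\lambda-1)$ and $R/(\lambda-k-1)$. So, for arbitrarily large $c$, the condition $c\delta\le240\gamma$ does not determine the index, whereas $c\delta<\gamma/650$ does.

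\subsection{A Gap in the Data}\label{sec:gap}

One might hope to replace hypothesis (ii) of Thm.~\ref{thm:main} by a requirement that the data be $\delta$-dense in $N^-$, for some $\delta$ depending only on the window, $c$ and $\gamma$. This is impossible. Take $b(x,y)=\max(|x|,|y|)-1$ and $\delta=1/k$, and let
\[
  f(x,y)=\big(2x,\tfrac12y\big),\qquad g(x,y)=\big(2x,\;y+\tfrac12|y|+\max(0,\delta-|x|)\big).
\]
Both maps are $3$-Lipschitz. A bounded bi-infinite $\gamma$-chain of either map has $|x_j|\le\gamma$, and one of $f$ has $|y_j|\le2\gamma$. For $g$, let $Y$ be the supremum or the infimum of the $y_j$. Since $y+\frac12|y|$ is continuous and increasing, $Y\ge Y+\frac12|Y|-\gamma$, so again $|y_j|\le2\gamma$. Hence $\gamma=\frac1{10}$ is a margin for both maps, whatever the value of $k$.

For $f$, the set $N^-$ is $[-1,1]\times\{0\}$, and the index is $R/(\lambda-1)$ in degree one. For $g$, a backward orbit in $N$ would have $x_j\to0$. Its second coordinate would then decrease by at least $\delta/2$ at every sufficiently remote backward step, which is impossible. So $N^-$ is empty and the index is zero. The maps agree at the points $(j\delta,0)$, $1\le|j|\le k$, and these points are $\delta$-dense in both local unstable sets. What distinguishes $g$ is that its pseudo-orbits can escape upward through a gap in the data. This is the behavior that (ii) excludes.

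\section{Conclusions \& Future Work}

We have shown that the witness map, taken at two scales, determines the integral homological Conley index of the unknown map. The construction needs no $\alpha$-complex, chain selector or acyclicity test. It tolerates bounded noise, and it applies to data that lie on an arbitrary attractor and are seen through any continuous injective observation.

The guarantees have different standing in the different settings. For data on a full neighborhood, the hypotheses can be verified from bounds on the Lipschitz constant and the noise. For data on an attractor, hypothesis (ii) is a stability assumption about unobserved states. It follows from a known rate of attraction. Without one, Thm.~\ref{thm:observed} shows that suitable scales exist but does not identify them.

Several questions remain. We do not know the best dependence on $c$ and $\kappa$ in Cor.~\ref{cor:attracting}. Our constants are conservative, and we report no numerical experiments, so the ratio of scales needed in practice is unknown. It would also be useful to recover the homotopy Conley index. The maps in the proof of Thm.~\ref{thm:main} exist at the level of spaces, but its last step, taking an image, is algebraic.

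\section*{Appendices}
\appendix

\section{Discrete Conley Index}\label{app:Conley}

A compact pair $Q=(Q_1,Q_0)$ is an \emph{index pair} for $S$ if
\[
  S=\inv(\cl(Q_1\setminus Q_0))\subset\Int(Q_1\setminus Q_0),\qquad f(Q_0)\cap Q_1\subset Q_0,\qquad f(Q_1\setminus Q_0)\subset Q_1 .
\]
The \emph{index map} on the pointed space $Q_1/Q_0$ sends $x$ to $f(x)$ if both lie in $Q_1\setminus Q_0$, and sends every other point to the base point. The shift equivalence class of the endomorphism $I$ that it induces on $H=\tilde H_*(Q_1/Q_0)$ depends only on $S$ and $f$ \cite{Szy95,FR00}. This class is the homological Conley index.

Shift equivalent endomorphisms have isomorphic modules $H[\lambda^{\pm1}]/\im(\lambda-I)$. For finitely generated abelian groups the converse also holds \cite{MW23}. The next lemma provides an index pair with finitely generated homology, so nothing is lost by defining $\Con(S,f)$ to be this module. Its proof is the usual cubical construction \cite{Szy97,KMM04}.

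\begin{lemma}
For an isolating window, $S$ has a cubical index pair, and $\Mod(P)\cong\Con(S,f)$ for every regular pair $P$.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:nested} it suffices to treat one regular pair. Choose a compact neighborhood $K$ of $S$ with $b<0$ on $K\cup f(K)$. Take a grid of closed cubes of diameter $\rho$, and write $C\to C'$ if $f(C\cap N)$ meets $C'$. Let $A$ be the union of the cubes that end a backward-infinite path. Let $B$ be the union of those that end such a path in which some cube is not contained in $K$. Both are finite unions.

Property (R1) is immediate, and (R2) holds because $A\setminus K\subset B$. Every cube that contains a point of $N^-$ lies in $A$, so $A$ is a neighborhood of $N^-$. A point of $B\cap N^+$ would give a bi-infinite path with a cube not contained in $K$. This would give a bi-infinite $\rho$-chain in $N$ that passes within $\rho$ of the complement of $K$. The limit argument excludes this for small $\rho$, and then $P=(A,B)$ is regular.

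Let $N'$ be the union of the cubes contained in $N$. For small $\rho$ it contains $K\cup f(K)$. Put $Q=P\cap N'$. Then $Q_1\setminus Q_0=A\setminus B$ lies in $K$, and it is a neighborhood of $S$ by (R3). Together with (R1) and $f(K)\subset N'$, this shows that $Q$ is an index pair. The inclusion $Q\subset P$ induces a homeomorphism $Q_1/Q_0\to A/B$. Under this identification, the index map is induced by $f:Q\to P$. Both pairs are cubical, so their homology is the reduced homology of their quotients. Since $Q\subset P\cap N$, the index map therefore induces $I=f_*i_*^{-1}$ on $H_*(P)$.
\end{proof}

\section{Computing the Witness Module}

Keep only the arrows with tail in $N_\eps$. In the resulting directed graph, $\cA_e$ is the set of vertices reachable from a directed cycle, and $\cB_e$ is the set reachable from $\cA_e\cap\{b\ge-\eps\}$. Both are found in time linear in the size of the graph. With $\ell$ landmarks there are at most $\ell^2$ arrows, so homology in degree $k$ involves $O(\ell^{2k+4})$ simplices. The length of the time series matters only when the witness relation, the edges and the arrows are formed.

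The matrices of $p_*$ and $q_*$, together with a presentation of $H_*(\cK_e)$, give a finite presentation of $\cM(e)$. The image in \eqref{eq:main} can then be presented using Gr\"obner bases. The proof of \eqref{eq:main} applies unchanged to coefficients in a field $\mathbb{F}$. In that case $\mathbb{F}[\lambda^{\pm1}]$ is a principal ideal domain and Smith normal forms suffice. The output is then a finite-dimensional vector space on which $\lambda$ acts as the invertible part of the index map.

\end{document}
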